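\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vol}{\mathrm{Vol}}

\title{A short proof of linear growth for spatial $\Lambda$-Fleming-Viot processes started from a half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Louvet and V\'eber proved that, in the infinite-parent spatial Lambda-Fleming-Viot process (or SLFV) started from a half-plane, the time needed to occupy a point at distance $x$ is asymptotically proportional to $x$, in expectation and in probability.

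We give a short proof of this theorem, based on the distance travelled in a fixed time by the left-most potential ancestor of a point. The Laplace transform of this distance is submultiplicative in time, and a first-moment count shows that its mean is at most linear. Nothing more is needed: in particular, we use no subadditive ergodic theorem and no result from percolation theory. The argument also covers the $k$-parent SLFV, for which it recovers the bound of Louvet and V\'eber and shows that the front has an exact speed.
\end{abstract}

\noindent\textbf{\textit{Running headline:}} Linear growth of the SLFV

\tableofcontents

\section{Introduction}\label{sec:intro}

The purpose of this note is to give an elementary proof of the theorem of Louvet and V\'eber \cite{LV} on the linear growth of the $\infty$-parent spatial $\Lambda$-Fleming-Viot process. Instead of asking how long the ancestors of a point take to cover a given distance, we ask how far they go in a given time. This change of viewpoint shortens the proof considerably. It also makes the proof insensitive to local retreats of the population, so that the $k$-parent processes can be treated along the way.

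\subsection{A family of models for expanding populations}

The $k$-parent and $\infty$-parent SLFV were introduced in \cite{Louvet}, within the framework of \cite{BEV}. We consider the version with elliptical events studied in \cite{LV}. Fix $R>0$ and a non-zero finite measure $\mu$ on
\[
S:=(0,R]^2\times(-\pi/2,\pi/2).
\]
For $\sigma=(a,b,\gamma)\in S$ and $\zeta\in\R^2$, let $B_\sigma(\zeta)$ be the open ellipse with centre $\zeta$ and semi-axes $a$ and $b$, rotated by the angle $\gamma$.

Informally, reproduction events fall with intensity $dt\otimes d\zeta\otimes\mu(d\sigma)$, and each of them affects the ellipse $B_\sigma(\zeta)$. For $2\le k<\infty$, we draw $k$ potential parents uniformly in the ellipse. The ellipse becomes occupied if one of them lies in the occupied region, and becomes empty otherwise. For $k=\infty$, the ellipse becomes occupied as soon as it overlaps the occupied region in a set of positive volume. Throughout, the region occupied at time $0$ is
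\[
H:=\{z\in\R^2: z_1<0\},
\]
where $z_1$ denotes the abscissa of $z$. The rigorous definition is recalled in Section~\ref{subsec:mp}.

\subsection{Earlier work on the speed of growth}

The $\infty$-parent SLFV is a close relative of Deijfen's continuum growth model \cite{Deijfen}. The proof of its linear growth in \cite{LV} has four stages. A duality relation and an approximation by small balls reduce the question to the hitting times of half-planes by a dual process. Liggett's subadditive ergodic theorem \cite{Liggett} gives a limit for these times. The integrability it requires comes from concentration estimates on an auxiliary random walk, the \textit{express chain}. Finally, the limit is shown to be positive by discretising the dual process and comparing it with first-passage percolation on a lattice.

For ball-shaped events, Louvet and Roberts \cite{LR} gave a set-valued construction of the $\infty$-parent SLFV in terms of chains of events. They derived the same theorem, by self-duality, from an almost sure law of large numbers for point-to-half-plane hitting times. They also proved a shape theorem and results on geodesics, which our argument does not give.

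The tools used below are classical. Our construction of the process is a variant of those in \cite{VW,Louvet,LV,LR}, and counting chains is a standard first-moment argument. Restarting a system from its extreme point at deterministic times is familiar from the contact process \cite{Durrett} and from branching-selection systems \cite{BG}. The step from superadditivity in law to a weak law of large numbers goes back to Kesten and Hammersley, see \cite{Hammersley}. A recent statement close to our Proposition~\ref{prop:lln}, for non-negative sequences, is \cite[Lemma~1]{Forien}. Our contribution is to notice that these tools suffice for the SLFV, and to give the complete argument.

\subsection{Linear growth of the occupied region}

The occupied region is only defined up to Lebesgue null sets, so we adopt the following convention from \cite{LV}.

\begin{definition}\label{def:occupied}
Let $O$ be the occupied region at some time, and let $D_\epsilon(z)$ be the disc of radius $\epsilon$ around $z$. The point $z$ is \textit{occupied} at that time if
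\[
\lim_{\epsilon\to0}\frac{\Vol(O\cap D_\epsilon(z))}{\Vol(D_\epsilon(z))}>0,
\]
and \textit{empty} otherwise. For $x>0$, let $\tau_x$ be the first time at which $(x,0)$ is occupied in the $\infty$-parent SLFV.
\end{definition}

The main theorem of \cite{LV} reads as follows.

\begin{thm}\label{thm:infty}
There exists $\nu^{(\infty)}\in(0,\infty)$ such that
\[
\lim_{x\to\infty}\frac{\E[\tau_x]}{x}=\nu^{(\infty)}
\qquad\text{and}\qquad
\lim_{x\to\infty}\frac{\tau_x}{x}=\nu^{(\infty)}\quad\text{in probability}.
\]
\end{thm}

When $k$ is finite, an occupied point may become empty again. We write $p_k(t,x)$ for the probability that $(x,0)$ is empty at time $t$ in the $k$-parent SLFV.

\begin{thm}\label{thm:k}
Let $2\le k<\infty$. There exists $\nu^{(k)}\in[\nu^{(\infty)},\infty)$ with the following properties.
\begin{itemize}
\item[(i)] For every $\varepsilon>0$, there is $x(\varepsilon)>0$ such that $p_k(t,x)\le(\nu^{(k)}+\varepsilon)x/t$ for all $x\ge x(\varepsilon)$ and $t>0$.
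\item[(ii)] As $x\to\infty$, $p_k(rx,x)$ tends to $1$ if $0<r<\nu^{(k)}$, and to $0$ if $r>\nu^{(k)}$.
\end{itemize}
\end{thm}

Part (i) is the second theorem of \cite{LV}. Part (ii), which we have not seen in the literature, says that the front moves at speed exactly $1/\nu^{(k)}$. It also shows that (i) fails for any smaller constant.

From earlier work on the SLFV we take only the definition of the process as the unique solution to a martingale problem. In Section~\ref{sec:slfv}, we recall this definition and build the solution from a Poisson point process. In Section~\ref{sec:backwards}, we prove a law of large numbers for the left-most potential ancestor of a point. Theorems~\ref{thm:infty} and~\ref{thm:k} are deduced from it in Sections~\ref{sec:infty} and~\ref{sec:k}, respectively.

\section{The $k$-parent and $\infty$-parent SLFV}\label{sec:slfv}

In this section and the next, $k\in\{2,3,\ldots,\infty\}$ is fixed.

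\subsection{Definition through a martingale problem}\label{subsec:mp}

We identify a measurable set $O\subseteq\R^2$ with the measure $(\mathbf 1_O(z)\delta_1(d\kappa)+\mathbf 1_{O^c}(z)\delta_0(d\kappa))\,dz$ on $\R^2\times\{0,1\}$, and we use the vague topology on these measures. For an ellipse $B$, set
\[
q_k(O,B):=\Big(\frac{\Vol(B\setminus O)}{\Vol(B)}\Big)^k\quad(k<\infty),
\qquad q_\infty(O,B):=\mathbf 1_{\{\Vol(B\cap O)=0\}}.
\]
The test functions are $\Psi(O)=F(\int_O f(z)\,dz)$, with $F\in C^1(\R)$ and $f\in C_c(\R^2)$. Writing $B$ for $B_\sigma(\zeta)$, let
\[
\mathcal L^k\Psi(O):=\int_S\int_{\R^2}\Big[\big(1-q_k(O,B)\big)\Psi(O\cup B)+q_k(O,B)\Psi(O\setminus B)-\Psi(O)\Big]\,d\zeta\,\mu(d\sigma).
\]
These are the operators of \cite[Section~2.2]{LV}, with the positions of the parents integrated out. Whether the ellipses are open or closed makes no difference to them. By definition \cite{Louvet,LV}, the $k$-parent SLFV is the c\`adl\`ag process $(O_t)_{t\ge0}$, unique in law, such that $O_0=H$ and
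\begin{equation}\label{eq:mp}
\Psi(O_t)-\Psi(O_0)-\int_0^t\mathcal L^k\Psi(O_s)\,ds
\end{equation}
is a martingale for every test function $\Psi$. We are thus free to prove the theorems for any one solution.

\subsection{Construction from a Poisson point process}

Let $\Pi$ be a Poisson point process on $(0,\infty)\times\R^2\times S$ with intensity $dt\otimes d\zeta\otimes\mu(d\sigma)$. Independently for each point $(t,\zeta,\sigma)\in\Pi$, draw an i.i.d.\ sequence of uniform points in $B=B_\sigma(\zeta)$. The corresponding \textit{event} is the triple $(t,B,P)$, where the set $P$ of \textit{potential parents} consists of the first $k$ of these points if $k<\infty$, and $P=B$ if $k=\infty$. The event \textit{covers} $z$ if $z\in B$. Almost surely, the events have distinct times, and only finitely many of them meet a given bounded set during a bounded time interval.

\begin{definition}
Let $0\le s\le t$ and $z\in\R^2$. A \textit{lineage} from $z$ over $(s,t]$ starts at $z$ and runs backwards through the time interval $(s,t]$. Whenever an event $(u,B,P)$ covers its current position, it jumps to a freely chosen point of $P$. It does not move otherwise. The set $A_{s,t}(z)$ of \textit{potential ancestors} of $z$ is the set of final positions of all such lineages.
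\end{definition}

We first bound the number of jumps. A \textit{chain} of length $n$ from $\zeta_0\in\R^2$ is a sequence of $n$ events with decreasing times, whose centres $\zeta_1,\ldots,\zeta_n$ satisfy $|\zeta_i-\zeta_{i-1}|\le2R$ for $1\le i\le n$. Let $N_t(\zeta_0)$ be the supremum of the lengths of the chains from $\zeta_0$ with times in $(0,t]$, or $0$ if there is none. Set $\lambda:=4\pi R^2\mu(S)$.

\begin{lem}\label{lem:chains}
For all $t>0$, $\zeta_0\in\R^2$ and $n\ge0$, we have $\Prob(N_t(\zeta_0)\ge n)\le(\lambda t)^n/n!$.
\end{lem}

\begin{proof}
Let $n\ge1$. By the multivariate Mecke formula \cite[Chapter~4]{LP}, the expected number of $n$-tuples of distinct points of $\Pi$ in a given set is the measure of this set under the $n$-fold product of the intensity. For chains, the ordered times contribute $t^n/n!$, each centre contributes $\pi(2R)^2$, and each shape contributes $\mu(S)$. The expected number of chains of length $n$ is therefore $(\lambda t)^n/n!$.
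\end{proof}

If a lineage starts within distance $R$ of $\zeta_0$, then the events at which it jumps form a chain from $\zeta_0$, because successive ellipses share a point. Applying the lemma to all $\zeta_0\in\mathbb Q^2$ and $t\in\mathbb N$, we see that almost surely every lineage makes finitely many jumps. Hence each $A_{s,t}(z)$ is non-empty and bounded. It is a finite set or a finite union of ellipses of events, so no measurability issues arise. Cutting lineages at time $s$ gives
\begin{equation}\label{eq:flow}
A_{0,t}(z)=\bigcup_{y\in A_{s,t}(z)}A_{0,s}(y),\qquad 0\le s\le t.
\end{equation}
From now on, we set
\[
O_t:=\{z\in\R^2: A_{0,t}(z)\cap H\neq\emptyset\}.
\]

\begin{prop}\label{prop:construction}
The process $(O_t)_{t\ge0}$ is the $k$-parent SLFV, and it is non-decreasing if $k=\infty$. For each $x>0$, almost surely, the times at which $(x,0)$ is occupied are exactly the times $t$ such that $(x,0)\in O_t$.
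\end{prop}

\begin{proof}
Define $O_{t-}$ like $O_t$, using only the events in $(0,t)$. By the definition of lineages, $O_0=H$, the state of a point changes only at events which cover it, and at an event $(t,B,P)$ we have
\begin{equation}\label{eq:update}
O_t=O_{t-}\cup B\quad\text{if }P\cap O_{t-}\ne\emptyset,
\qquad O_t=O_{t-}\setminus B\quad\text{otherwise}.
\end{equation}
In particular, the restriction of the process to a bounded set is piecewise constant and right-continuous.

If $k=\infty$, the second case of \eqref{eq:update} removes nothing. The process is then non-decreasing, and $O_{t-}$ is the union of $H$ and of open ellipses. Being open, it meets $B$ if and only if $\Vol(B\cap O_{t-})>0$. Thus, for every $k$, the second case of \eqref{eq:update} has probability $q_k(O_{t-},B)$ given $B$ and the past.

We now use the compensation formula \cite[Section~II.3]{IW}: if a bounded predictable function of time and mark vanishes outside a set of marks of finite rate, then its sum over the Poisson points up to time $t$, minus its integral against the intensity up to time $t$, is a martingale. Apply this to the jump of $\Psi$ prescribed by \eqref{eq:update}, which is bounded and vanishes unless $B$ meets the support of $f$. The sum is $\Psi(O_t)-\Psi(O_0)$ and the integral is $\int_0^t\mathcal L^k\Psi(O_s)\,ds$, so \eqref{eq:mp} is a martingale.

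Finally, $(x,0)$ almost surely lies on the boundary of no ellipse. For every $t$, all the points of a small enough disc around $(x,0)$ then lie outside $H$ and are covered by the same events during $(0,t]$. By \eqref{eq:update}, this disc is either contained in $O_t$ or disjoint from it.
\end{proof}

\section{Looking backwards in time: the left-most potential ancestor}\label{sec:backwards}

We measure how far to the left the potential ancestors of $z$ extend by
\[
X_{s,t}(z):=\sup\{z_1-y_1: y\in A_{s,t}(z)\},\qquad X_t:=X_{0,t}((0,0)).
\]
By translation invariance in time and space, $X_{s,t}(z)$ has the law of $X_{t-s}$. Since $(x,0)\in O_t$ if and only if $X_{0,t}((x,0))>x$, Proposition~\ref{prop:construction} gives
\begin{equation}\label{eq:duality}
\Prob\big((x,0)\text{ is empty at time }t\big)=\Prob(X_t\le x),\qquad x>0,\ t\ge0.
\end{equation}
The goal of this section is the following law of large numbers.

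\begin{prop}\label{prop:lln}
The constant $c=c_k:=\sup_{t>0}\E[X_t]/t$ is finite, and $X_t/t\to c$ in $L^1$ as $t\to\infty$. Moreover, for every $v<c$, there exist $C,\delta>0$ such that
\begin{equation}\label{eq:tail}
\Prob(X_t\le vt)\le Ce^{-\delta t}\qquad\text{for all }t\ge0.
\end{equation}
\end{prop}

It rests on two properties of the exponential moments of $X_t$.

\begin{lem}\label{lem:laplace}
For all $s,t\ge0$ and $\theta>0$, we have
\begin{align}
\E\big[e^{\theta|X_t|}\big]&\le\exp\big(\lambda te^{2R\theta}\big),\label{eq:moment}\\
\E\big[e^{-\theta X_{s+t}}\big]&\le\E\big[e^{-\theta X_s}\big]\,\E\big[e^{-\theta X_t}\big].\label{eq:submult}
\end{align}
\end{lem}

\begin{proof}
Write $o=(0,0)$. Each jump of a lineage has length at most $2R$, so $|X_t|\le2RN_t(o)$. By Lemma~\ref{lem:chains}, the left-hand side of \eqref{eq:moment} is at most $\sum_{n\ge0}e^{2R\theta n}(\lambda t)^n/n!$, which is the right-hand side.

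For \eqref{eq:submult}, fix a realisation of the events in $(s,s+t]$, and let $\E'$ denote expectation over the events in $(0,s]$, which are independent of them. The set $A_{s,s+t}(o)$ is now deterministic. For each point $y$ of this set, \eqref{eq:flow} gives $X_{s+t}\ge-y_1+X_{0,s}(y)$, and so
\[
\E'\big[e^{-\theta X_{s+t}}\big]\le e^{\theta y_1}\,\E\big[e^{-\theta X_s}\big].
\]
The infimum of $e^{\theta y_1}$ over these points is $e^{-\theta X_{s,s+t}(o)}$. Take this infimum, and then average over the events in $(s,s+t]$.
\end{proof}

\begin{proof}[Proof (Proposition~\ref{prop:lln})]
Jensen's inequality and \eqref{eq:moment} with $\theta=1/(2R)$ give $\E|X_t|\le2eR\lambda t$. Hence $c$ is finite.

Let $v<c$, and choose $u>0$ with $\E[X_u]>vu$. By \eqref{eq:moment}, the function $\theta\mapsto\E[e^{\theta(vu-X_u)}]$ is differentiable at $0$, where its value is $1$ and its derivative is $vu-\E[X_u]<0$. We can therefore fix $\theta,\delta>0$ such that
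\[
g(t):=\E\big[e^{\theta(vt-X_t)}\big]\qquad\text{satisfies}\qquad g(u)=e^{-\delta u}.
\]
The function $g$ is submultiplicative by \eqref{eq:submult}, and bounded on $[0,u]$ by \eqref{eq:moment}. Consequently, for some $C>0$ and all $t\ge0$,
\[
g(t)\le g(u)^{\lfloor t/u\rfloor}\sup_{[0,u]}g\le Ce^{-\delta t}.
\]
Markov's inequality now gives \eqref{eq:tail}.

Deviations above $ct$ need no separate estimate. Indeed, $\E[X_t]\le ct$ by the definition of $c$, so that $\E[(X_t-ct)^+]\le\E[(ct-X_t)^+]$. Using $\xi^+\le e^{\theta\xi}/\theta$ with $\xi=vt-X_t$, we obtain
\[
\E|X_t-ct|\le2\,\E\big[(ct-X_t)^+\big]\le2(c-v)t+\frac{2g(t)}{\theta}\le2(c-v)t+\frac{2C}{\theta}.
\]
Divide by $t$, let $t\to\infty$, and then let $v\uparrow c$.
\end{proof}

\section{Speed of growth of the $\infty$-parent SLFV}\label{sec:infty}

\begin{proof}[Proof (Theorem~\ref{thm:infty})]
Let $k=\infty$. A lineage may then stay where it is at every event, so $X_1\ge0$. Moreover, $X_1>0$ whenever an event in $(0,1]$ covers the origin, which has positive probability. Hence $c\ge\E[X_1]>0$, and we set $\nu^{(\infty)}:=1/c\in(0,\infty)$.

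The map $t\mapsto\mathbf 1_{O_t}((x,0))$ is non-decreasing and right-continuous, so $\tau_x>t$ exactly when $(x,0)$ is empty at time $t$. By \eqref{eq:duality} and Proposition~\ref{prop:lln}, for every $r>0$,
\begin{equation}\label{eq:step}
\Prob\Big(\frac{\tau_x}{x}>r\Big)=\Prob\Big(\frac{X_{rx}}{rx}\le\frac1r\Big)
\xrightarrow[x\to\infty]{}
\begin{cases}1&\text{if }r<1/c,\\ 0&\text{if }r>1/c.\end{cases}
\end{equation}
This is the convergence in probability. For $r\ge2/c$ and $x\ge1$, the bound \eqref{eq:tail} with $v=c/2$ shows that the probability in \eqref{eq:step} is at most $Ce^{-\delta rx}\le Ce^{-\delta r}$. By dominated convergence,
\[
\frac{\E[\tau_x]}{x}=\int_0^\infty\Prob\Big(\frac{\tau_x}{x}>r\Big)\,dr\xrightarrow[x\to\infty]{}\frac1c.\qedhere
\]
\end{proof}

\begin{rem}
The uniform exponential tail found above shows that $\tau_x/x$ converges in $L^p$ for every $p<\infty$. The proof also bounds the speed explicitly:
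\[
\int_S\pi ab\,h(\sigma)\,\mu(d\sigma)\le c_\infty\le8\pi eR^3\mu(S),
\]
where $h(\sigma)=\sqrt{a^2\cos^2\gamma+b^2\sin^2\gamma}$ is the horizontal half-width of the ellipse. The upper bound is $2eR\lambda$. The lower bound is the one that \cite{LV} obtains from the express chain. To recover it, let $J=\int_S\pi ab\,\mu(d\sigma)$. With probability $1-e^{-Jt}$, some event in $(0,t]$ covers the origin. The latest such event has shape distribution $J^{-1}\pi ab\,\mu(d\sigma)$, its centre has mean zero, and its ellipse consists of potential ancestors of the origin. Thus $c_\infty t\ge\E[X_t]\ge(1-e^{-Jt})J^{-1}\int_S\pi ab\,h\,d\mu$. It remains to divide by $t$ and let $t\to0$.
\end{rem}

\section{Speed of growth of the $k$-parent SLFV}\label{sec:k}

Let $2\le k<\infty$. Now $X_t$ may be negative, and the positivity of $c_k$ is the only point which needs a new argument.

\begin{lem}\label{lem:positive}
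We have $0<c_k\le c_\infty$.
\end{lem}

\begin{proof}
Every lineage for $k$ parents is also a lineage for infinitely many parents, so $c_k\le c_\infty$.

Write $A=A_{0,1}((0,0))$. Ellipses are symmetric about their centres, so the law of the events is invariant under $z\mapsto-z$. Hence $X_1=-\inf_{y\in A}y_1$ has the same law as $\sup_{y\in A}y_1$, and
\[
2\,\E[X_1]=\E\Big[\sup_{y\in A}y_1-\inf_{y\in A}y_1\Big].
\]
The variable on the right is non-negative. With positive probability, exactly one event in $(0,1]$ meets the disc of radius $2R$ around the origin, and this event covers the origin. In that case $A$ is its set of $k\ge2$ potential parents, whose abscissae are almost surely distinct. Therefore $c_k\ge\E[X_1]>0$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:k})]
Set $\nu^{(k)}:=1/c_k$, which belongs to $[\nu^{(\infty)},\infty)$ by Lemma~\ref{lem:positive}. By \eqref{eq:duality}, we have $p_k(t,x)=\Prob(X_t\le x)$. Part (ii) then follows from Proposition~\ref{prop:lln}, exactly as in \eqref{eq:step}.

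For part (i), let $v:=1/(\nu^{(k)}+\varepsilon)<c_k$, and take $C$ and $\delta$ from \eqref{eq:tail}. We must show that $p_k(t,x)\le x/(vt)$. This is trivial if $x\ge vt$. If $x<vt$, then
\[
p_k(t,x)\le\Prob(X_t\le vt)\le Ce^{-\delta t}\le\frac{C}{\delta t},
\]
which is at most $x/(vt)$ as soon as $x\ge x(\varepsilon):=Cv/\delta$.
\end{proof}

\end{document}
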